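# Ballistic matter-wave diffraction at arbitrarily long times in a quasicrystalline optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate exposed to an eightfold optical lattice diffracts onto a four-dimensional lattice of momenta. It performs a ballistic quantum walk as long as its kinetic energy is negligible. Here we prove that, in every sufficiently deep lattice, the expansion remains ballistic forever under the full continuum Hamiltonian. The low-energy part of the condensate acquires a conserved group velocity, which lies in the two internal dimensions of the quasicrystal. In the deep-lattice limit its distribution is an explicit inverted parabola. The proof combines a bound on real-space propagation with a sum rule for level curvatures, and does not require localised eigenstates.

---

The Bragg peaks of a quasicrystal carry more integer labels than space has dimensions. Viebahn et al. [1] turned these labels into synthetic coordinates by diffracting a condensate from four standing waves at 45° to each other. For short pulses they found a quantum walk on $\mathbb Z^4$. They also saw the expansion continue after kinetic energy had become important, following it to the seventh diffraction order and comparing it with simulations in a truncated basis. Later work located a localisation transition of the ground state [2], described the lattice sites by their internal coordinates [3], and observed the Bose glass and quenches across its boundary [4,5]. These studies do not decide whether the expansion in momentum space eventually slows down.

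To our knowledge, no existing theorem decides this either. One-dimensional quasiperiodic chains are known to be ballistic when their transfer matrices are reducible [6–8]. In higher dimensions there are time-averaged ballistic bounds for real-space motion at high energy [9,10]. The localisation theorems of Refs. [11,12] concern tight-binding models. Diffraction instead involves a continuum potential, the fixed frequency $\sqrt2$, and a single quasimomentum.

In this work we show that the expansion never stops being ballistic in deep lattices, and we determine the velocities of its low-energy part.

We number the beams by angle, $\mathbf G_j=(\cos\frac{\pi j}4,\sin\frac{\pi j}4)$ with $j=0,\dots,3$. Energy is measured in units of the depth $V_0$, time in units of $\hbar/V_0$, and length in lattice periods. Let $A$ and $B$ be the $4\times2$ matrices with rows $2\pi\mathbf G_j$ and $(-1)^j\mathbf G_j/\sqrt2$. They satisfy $A^TA=8\pi^2$, $B^TB=1$ and $A^TB=0$. The diffraction amplitudes are the Fourier coefficients of a function of $\theta\in\mathbb T^4=(\mathbb R/2\pi\mathbb Z)^4$, and the peak label is $n=-i\nabla_\theta$. The untruncated Hamiltonian of Ref. [1] reads

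$$H=h^2|A^Tn|^2+V(\theta),\qquad V=\sum_{j=0}^3\sin^2\frac{\theta_j}2,\qquad h^2=\frac{E_{\rm rec}}{\pi^2V_0}. \tag{1}$$

The condensate is $\psi_0=1$. The phases of the beams do not affect the populations.

The label splits as $|n|^2=|p|^2+|q|^2$, with physical part $p=A^Tn/\sqrt{8\pi^2}$ and internal part $q=B^Tn$. Energy conservation gives $\langle p^2\rangle_t\le V_0/4E_{\rm rec}$, so only $q$ can grow indefinitely. Its Heisenberg evolution is

$$q(t)=q+t\bar F_t,\qquad \bar F_t=\frac1t\int_0^te^{isH}Fe^{-isH}ds,\qquad F=-B^T\nabla V. \tag{2}$$

**Theorem.** *Fix $3/4<a<1$, set $\varepsilon=h^a$, and let $P$ project onto $H<\varepsilon$. There is $h_0>0$ such that the following holds for every $h<h_0$.*

*(i) The group velocity $Q=\lim_{t\to\infty}\bar F_tP$ exists as a strong limit. Its two components commute with each other and with $H$. The distribution of $q/t$ in the state $e^{-itH}P\psi_0$ converges weakly to the distribution $\mu_h$ of $Q$ in $P\psi_0$. Every limit point of the distribution of $q/t$ for the whole condensate is $\mu_h$ plus a non-negative measure.*

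*(ii) As $h\to0$, in the sense of weak convergence,*

$$\varepsilon^{-2}\,d\mu_h(\sqrt\varepsilon\,u)\ \longrightarrow\ \pi^{-3}\,(1-|u|^2)_+\,d^2u. \tag{3}$$

*(iii) The whole condensate expands ballistically:*

$$0<\big(1-o(1)\big)\frac{\varepsilon^3}{6\pi^2}\le\liminf_{t\to\infty}\frac{\langle n^2\rangle_t}{t^2}\le\limsup_{t\to\infty}\frac{\langle n^2\rangle_t}{t^2}\le1, \tag{4}$$

*where $o(1)$ vanishes as $h\to0$.*

The limit $t\to\infty$ is taken first, at fixed depth, and the populations are not averaged over time. In laboratory units, the atoms below the energy $E=\varepsilon V_0$ make up a fraction $\simeq E^2/2\pi^2V_0^2$. They fill a disc in the internal plane whose radius grows at the rate $\simeq\sqrt{EV_0}/\hbar$. For any $\gamma<7/16$, the asymptotic root-mean-square speed therefore exceeds $(V_0/E_{\rm rec})^\gamma E_{\rm rec}/\hbar$ in sufficiently deep lattices.

The origin of this motion is simple. Low-energy atoms sit in deep wells, and within each well the force $F$ is almost constant. Its direction varies from well to well, however, so tunnelling could average it to zero. Resonant wells occur at arbitrarily large distances, and a small tunnelling rate alone does not exclude this outcome.

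We exclude it in two steps, both carried out in the Supplemental Materials. First, up to time $T$ an atom explores fewer states than any power of $T$, apart from a negligible error. Here we adapt the method of Bourgain, Goldstein and Schlag [11] to the continuum and count resonances by Jarník's argument [13]. Green's function bounds of this type have been used to limit spreading before [14].

Second, a sum rule shows that $N$ levels can move the time-averaged force only by $O(N/\sqrt T)$ after time $T$. This recalls Thouless' use of level sensitivity [15], with an internal shift of the beam phases as the parameter. The changes are summable over all octaves of time, so the force survives.

Expressing velocities through the dual model, and reaching a single quasimomentum by summing tails, follows Refs. [6,8]. The sum rule replaces the reducibility and dual localisation needed there.

The theorem concerns non-interacting atoms in an infinite lattice. The depth required by our estimates is very large and has not been evaluated, so the value $14.6E_{\rm rec}$ used in Ref. [1] is not covered. The velocities of atoms above $\varepsilon V_0$ also remain undetermined.

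In conclusion, the expansion seen over a few diffraction orders persists for all times in deep eightfold lattices. Kinetic energy confines two of the four synthetic dimensions, while motion in the other two stays ballistic. A natural next question is whether this regime extends down to the localisation transition near $1.78E_{\rm rec}$ [2].

## Supplemental Materials

### Theoretical model

*Conventions.* Throughout, $h$ is small. Positive constants $C,c$ depend only on $a$ and on any subscripts they carry. The symbol $O(h^\infty)$ means smaller than every power of $h$. The torus has total measure one, $\mathbb E$ is the average over $\theta$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. With $D=A^T\nabla_\theta$ we have $H=-h^2D^2+V$ and

$$V\ge c\,\mathrm{dist}(\theta,2\pi\mathbb Z^4)^2,\qquad|\nabla V|^2\le\min(V,1). \tag{S1}$$

*Hamiltonian in real space.* Let $H_\theta=-h^2\Delta+V(\theta+Ax)$ on $L^2(\mathbb R^2)$, and let $H_{\theta,\Lambda}$ be its Dirichlet restriction to $\Lambda$. For $m\in\mathbb Z^2$ we write $|m|$ for the maximum norm and $\chi_m$ for the indicator of the unit cell centred at $m$.

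The map $f\mapsto f_\theta(x)=f(\theta+Ax)$ intertwines $H$ and $H_\theta$. By the Combes–Thomas bound, $(H_\theta-z)^{-1}$ acts on $L^2((1+|x|)^{-4}dx)$ with a norm polynomial in $1/|\mathrm{Im}\,z|$ for bounded $z$. The map therefore intertwines the resolvents. By the Helffer–Sjöstrand formula [17], it also intertwines smooth compactly supported functions of $H$ and $H_\theta$.

Let $K$ be built from such functions and from multiplication operators, and let $K_\theta$ be its real-space counterpart. Since $\|f\|^2=\mathbb E\|\chi_0f_\theta\|^2$,

$$\|Kf\|\le\|f\|_\infty\sum_m\|\chi_0K_\theta\chi_m\|_{\rm av},\qquad\|\cdot\|_{\rm av}=(\mathbb E\|\cdot\|^2)^{1/2}. \tag{S2}$$

### Green's function estimate

*Boxes and scales.* Fix a complex $z$ with $|z|\le3\varepsilon$. Let $\Lambda_l(m)=m+(-l-\frac12,l+\frac12)^2$ and $\Lambda_l=\Lambda_l(0)$. Define

$$R_l(\theta)=(H_{\theta,\Lambda_l}-z)^{-1},\qquad r_l=\|R_l\|,\qquad d_l=\max_{|m-m'|\ge l}\|\chi_mR_l\chi_{m'}\|.$$

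Put $\nu=2-2a<\frac12$, $\kappa=(\frac12-\nu)/3$ and $L_k=\lceil1/h\rceil^{100^k}$. We use the following scales.

| level | $l_k$ | $X_k$ | $Y_k$ |
|---|---|---|---|
| $k=0$ | $2$ | $h^{-\nu-2\kappa}$ | $h^{-\kappa}$ |
| $k=1$ | $2$ | $h^{-1}$ | $h^{-1/2}$ |
| $k\ge2$ | $L_k$ | $L_k$ | $L_k^{1/20}$ |

Each of $l_k$, $X_k$ and $1/h$ is at most $L_k$. As $h\to0$, uniformly in $k$,

$$\log L_{k+2}\ll\min(X_k,Y_k),\qquad X_k\ll Y_{k+1}. \tag{S3}$$

Call $\theta$ *$k$-good* if $r_{l_k}(\theta)\le e^{X_k}$ and $d_{l_k}(\theta)\le e^{-Y_k}$. In this subsection, segments have the form $\theta+s\hat e$, where $\hat e$ is any unit vector in the $(\theta_1,\theta_3)$-plane.

**Proposition.** *For every $k$, the phases that are not $k$-good occupy length at most $e^{-Y_k}$ on every segment of unit length.*

We first assemble the tools and then prove this by induction.

*Joining boxes.* Let $\Lambda$ be $\mathbb R^2$ or $\Lambda_L$ with $L>l\ge2$, and let $f=(H_{\theta,\Lambda}-z)u$. For a cell $m$ of $\Lambda$, let $m^*$ be the coordinatewise nearest point with $\Lambda_l(m^*)\subset\Lambda$. This box contains $\Lambda_l(m)\cap\Lambda$, and its resolvent $R$ is a translate of $R_l(\theta+Am^*)$.

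Take a smooth cutoff $\zeta_m$ that equals one on $\Lambda_{l-1}(m)$ and is supported in $\Lambda_{l-1/4}(m)$. Then $\zeta_mu=R(\zeta_mf+[H_\theta,\zeta_m]u)$. The commutator is supported on at most $8l$ cells at distance $l$ from $m$. The local energy inequality bounds $h\nabla u$ there in terms of $u$ and $f$, so

$$\|\chi_mu-\chi_mR\zeta_mf\|\le Cl\,d_l(\theta+Am^*)\big(\|u\|_{\Lambda_l(m)}+\|f\|_{\Lambda_l(m)}\big). \tag{S4}$$

For $M\ge1$, call a phase *$M$-regular* if $r_l\le M$ and $d_l\le c_0l^{-2}$. Call the cell $m$ regular if $\theta+Am^*$ is. For a small absolute constant $c_0$, regular cells satisfy

$$\|\chi_mu\|\le2M\|f\|_{\Lambda_l(m)}+\frac{\|u\|_{\Lambda_l(m)}}{4(2l+1)}. \tag{S5}$$

Summing squares over these cells gives $\|u\|_{\rm reg}\le6lM\|f\|+\|u\|/4$. This has two consequences for $\Lambda=\Lambda_L$.

(A) *If all cells are regular, then $r_L\le8lM$ and $d_L\le32lMe^{-L/l}$.* The first bound is immediate. For the second, take $f$ supported in one cell and iterate (S5), starting at least $L$ cells away. At least $L/l-1$ steps avoid the support of $f$, and each gains a factor $1/4$.

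(B) *If at most $N_0$ cells are irregular, at most $CN_0/h^2$ eigenvalues lie within $1/(24lM)$ of $z$.* Each such normalised eigenfunction has energy below one and weight at least $3/4$ on the irregular cells. The kernel of $e^{-H_{\theta,\Lambda}}$ is at most $1/4\pi h^2$. Taking its trace over those cells proves the claim.

*Determinants.* Write $\mathcal T=H_{\theta,\Lambda_L}-z$, allowing complex $\theta$. Let $N\ge1$ and $M\ge2$. Suppose that a fixed operator $\Pi$ of rank at most $N$ satisfies

$$\|\Pi\|\le M,\qquad\|(\mathcal T+\Pi)^{-1}\|\le M. \tag{S6}$$

Set $Z=\Pi(\mathcal T+\Pi)^{-1}$ and $\delta=\det(1-Z)$. Then $R_L=(\mathcal T+\Pi)^{-1}(1-Z)^{-1}$ and $(1-Z)^{-1}=1+\Pi R_L$. Cramer's rule on the range of $\Pi$ shows that $\delta$ and $\delta R_L$ are analytic wherever (S6) holds. Moreover,

$$|\delta|,\ \|\delta R_L\|\le M^{CN},\qquad|\delta|\ge(1+Mr_L)^{-N}. \tag{S7}$$

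*Continuation along a segment.* We use Cartan's estimate [16] in the following form. Let $f$ be analytic with $|f|\le1$ on $|s|<12\rho$, let $s_0\in I=[-\rho,\rho]$, and let $Y\ge1$. Then $|f|\ge|f(s_0)|^{CY}$ on $I$, outside a set of length at most $\rho e^{-Y}$.

(C) *Suppose (S6) holds at $\theta+s\hat e$ for all complex $|s|<12\rho$. Suppose also that $r_L\le M$ and $d_L\le Me^{-\Gamma}$ on a set $I'\subset I$ of length at least $\rho$. Then, outside a subset of $I$ of length at most $\rho e^{-Y}$,*

$$r_L\le M^{CNY},\qquad d_L\le M^{CNY}e^{-c\Gamma}. \tag{S8}$$

To see this, apply Cartan's estimate to $M^{-CN}\delta$ with $s_0\in I'$. By (S7), $|\delta|\ge M^{-CNY}$ outside the exceptional set, which gives the first bound.

Next let $f$ be a matrix element of $M^{-CN}\chi_m\delta R_L\chi_{m'}$ between unit vectors, with $|m-m'|\ge L$. For suitable $C$ we have $|f|\le1$ on the disc and $|f|\le e^{-\Gamma}$ on $I'$. Apply Cartan's estimate with $Y=1$ and with $s_0$ maximising $|f|$ on $I$. The exceptional set cannot cover $I'$, so $\max_I|f|\le e^{-c\Gamma}$. Dividing by $\delta$ gives the second bound.

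*Counting resonances.* Write $l,X,Y$ for the parameters of level $k$, and let $L=L_{k+2}$.

(D) *If the Proposition holds at level $k$, then for every $\theta$ at most $CL_k^{20}L^{2/3}$ of the phases $\theta+Am$ with $|m|\le L$ fail to be $e^{2X}$-regular.*

We first enclose these phases in a set defined by one polynomial. Let $J=Cl^2/h^2$. Comparison with the Dirichlet Laplacian shows that the $j$th singular value of $R_l$ is at most $J/j$ for $j\ge J$. Hence

$$\|R_l\|_2^2\le CJ(1+r_l^2),\qquad\|\chi_mR_l\chi_{m'}\|_2^2\le\sum_j\min(d_l,J/j)^2\le CJd_l,$$

the latter for $|m-m'|\ge l$ and $d_l\le1$.

Take $\Pi=C_1\mathbf 1(-h^2\Delta_{\Lambda_l}\le C_1)$ with $C_1$ large. Then $\mathrm{Re}(\mathcal T+\Pi)\ge1$ whenever all $|\mathrm{Im}\,\theta_j|<1$, so (S7) holds on this strip with $N\le CJ$ and $M=C$. For real $\theta$ define

$$\Phi=e^{-4X}\|\delta R_l\|_2^2+c_0^{-2}l^4\sum_{|m-m'|\ge l}\|\chi_m\delta R_l\chi_{m'}\|_2^2-|\delta|^2.$$

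At irregular phases $\Phi\ge0$. At $k$-good phases, the Hilbert–Schmidt bounds together with (S3) and (S7) give $\Phi\le-|\delta|^2/2\le-4\tau$, where $\tau=e^{-CJX}$.

The resolvent identity relative to the Hilbert–Schmidt operator $(1-h^2\Delta_{\Lambda_l})^{-1}$ shows that $\delta R_l$ is analytic in Hilbert–Schmidt norm. Thus $\Phi$ extends analytically to the strip and is bounded there by $e^{CJ}$.

The phases $\theta+Am$ share the same $\theta_0$ and $\theta_2$, which we now fix. Truncating the Chebyshev series in $(\theta_1,\theta_3)\in[0,2\pi]^2$ gives a real polynomial $\mathcal P$ with $|\mathcal P-\Phi-2\tau|\le\tau$. Its degree is

$$b\le CJX\le CL_k^5.$$

The subset $\Sigma=\{\mathcal P>0\}$ of the square contains every irregular phase and no good one. It therefore meets each line in at most $b+1$ intervals of total length at most $9e^{-Y}$. In particular, $\Sigma$ lies within $9e^{-Y}$ of the part of the curve $\mathcal P=0$ inside the square.

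We now cut this curve into nearly straight pieces. Let $\mathcal P_0$ be the square-free part of $\mathcal P$, and set $w=c_1L^{-2/3}$. Cut along a square grid of spacing $w$. Also cut wherever $\partial_v\mathcal P_0=0$, for $O(1/w)$ directions $v$ with angular spacing at most $w$. Choose the grid and the directions so that none is parallel to a line component of $\mathcal P_0=0$.

By Bézout's theorem there are at most $Cb^2/w$ cut points, and they include all singular points. At most $2b$ branches leave each one, and no closed loop survives the cuts. This leaves at most $Cb^3/w$ arcs and points. Each arc lies in one grid cell and its tangent turns by at most $w$. Since $e^{-Y}\ll w^2$, the set $\Sigma$ is covered by $Cb^3/w$ rectangles of size $Cw\times Cw^2$.

The coordinates of the points $\theta+Am$, reduced to the square, differ by numbers $\sqrt2\pi(i-j\sqrt2)$ with integers $i,j=O(L)$. Now $|i-j\sqrt2|\,|i+j\sqrt2|\ge1$ unless $i=j=0$. Distinct $m$ therefore give points at distance at least $c/L$. The same inequality, applied to a determinant, shows that three non-collinear points span an area of at least $c/L^2$.

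For small $c_1$ this exceeds the area of a rectangle, so the points in each rectangle are collinear. On their line, each interval of $\Sigma$ holds at most one point, because $e^{-Y}\ll1/L$. The total is at most $Cb^4/w$, which proves (D).

*Initial scales.* We apply (C) to $\Lambda_2$. For $|s|\le1$ and $x\in\Lambda_2$, the point $\theta+s\hat e+Ax$ comes near only a bounded number of points $y\in2\pi\mathbb Z^4$. If $V(\theta+s\hat e+Ax)<4\varepsilon$, then (S1) and $B^TA=0$ give

$$|B^T(\theta-y)+sB^T\hat e|\le C\sqrt\varepsilon$$

for one of them. Since $|B^T\hat e|=1/\sqrt2$, such $s$ occupy length at most $\rho:=C_2\sqrt\varepsilon$. Hence $V\ge4\varepsilon$ on all of $\Lambda_2$ for a set $I'\subset[-\rho,\rho]$ of length at least $\rho$.

For $s\in I'$, take $\phi(x_1)$ with $\phi'=\pm|\sin(\theta_0/2+\pi x_1)|/\sqrt8$, or the corresponding function of $x_2$. Then $|\nabla\phi|^2\le V/8$, and

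$$\mathrm{Re}\,(e^{\phi/h}\mathcal Te^{-\phi/h})\ge\tfrac78V-3\varepsilon\ge\varepsilon/2.$$

The function $\phi$ changes by a fixed amount over each period. Thus $r_2\le2/\varepsilon$ and $d_2\le(2/\varepsilon)e^{-c/h}$ on $I'$.

For complex $|s|<12\rho$, (S1) shows that the potential changes by at most $|s|\sqrt V+C|s|^2\le V/2+C\varepsilon$. Choose $\Pi=C_3\varepsilon\,\mathbf 1(H_{\theta,\Lambda_2}\le2C_3\varepsilon)$ with $C_3$ large. On the whole disc,

$$\mathrm{Re}(\mathcal T+\Pi)\ge\tfrac12H_{\theta,\Lambda_2}+\Pi-C\varepsilon\ge\varepsilon.$$

The Golden–Thompson inequality and (S1) bound the rank of $\Pi$ by

$$C\,\mathrm{Tr}\,e^{-H_{\theta,\Lambda_2}/\varepsilon}\le\frac{C\varepsilon}{h^2}\int_{\Lambda_2}e^{-V/\varepsilon}dx\le\frac{C\varepsilon^2}{h^2}=Ch^{-\nu}.$$

So (C) applies with $M=2/\varepsilon$ and $\Gamma=c/h$. For $Y=Y_k$ with $k=0,1$, the exponent $CNY_k\log M$ is much smaller than both $X_k$ and $1/h$. Covering a unit segment by at most $1/\rho$ intervals of length $2\rho$ proves the Proposition at these two levels.

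*Induction.* Assume levels $k$ and $k+1$, and let $L=L_{k+2}=L_k^{10^4}$. Each $m^*$ belongs to at most $(l_k+1)^2$ cells. By (D) and (B), at most $CL_k^{24}L^{2/3}\le L^{0.7}$ eigenvalues of $H_{\theta,\Lambda_L}$ lie within $\eta=e^{-2X_k}/(24l_k)$ of $z$.

Let $\Pi$ be their spectral projection, so that $\|(\mathcal T+\Pi)^{-1}\|\le1/\eta$ at $s=0$. Take $\rho=e^{-3X_k}$. For $|s|<12\rho$ the potential changes by $C\rho\le\eta/2$, so (S6) holds with $M=e^{3X_{k+1}}$.

All the phases $\theta+s\hat e+Am$ with $|m|\le L$ are $(k+1)$-good, except for a set of $s$ of length at most $(2L+1)^2e^{-Y_{k+1}}\le\rho$. By (A), the remaining hypothesis of (C) holds with $\Gamma=L/l_{k+1}\ge L^{0.99}$.

For $Y=L^{0.05}$ we have $NY\log M\le CL^{0.76}$. Hence (S8) gives $r_L\le e^L$ and $d_L\le e^{-Y}$. Covering a unit segment as before proves level $k+2$. ∎

### Existence of the group velocity

Fix a smooth $g_0$ supported in $(-1,2)$, with $0\le g_0\le1$ and $g_0=1$ on $[0,1]$. Put $g(E)=g_0(E/\varepsilon)$ and

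$$K_T=g(H)\bar F_Tg(H).$$

We treat one component of $F$ at a time.

*Sum rule.* Let $E_1\le E_2\le\dots$ be the eigenvalues of $H_{\theta,\Lambda}$ in a box, and let $F_{ij}$ be the matrix elements of $F(\theta+Ax)$. We claim that for every $N$,

$$\mathbb E\sum_{\substack{i<j\le N\\E_i\ne E_j}}\frac{|F_{ij}|^2}{E_j-E_i}\le\frac{N^2}8. \tag{S9}$$

Let $\beta$ be the relevant column of $B$, so that $\partial_\beta V=-F$ and $|\partial_\beta^2V|\le\frac12$. The sum $S_r=E_1+\dots+E_r$ is the minimum of $\mathrm{Tr}(H_{\theta,\Lambda}\Pi)$ over projections $\Pi$ of rank $r$. Using the minimiser at $\theta$ as a trial projection at $\theta\pm s\beta$ gives

$$\frac r2-\frac{S_r(\theta+s\beta)+S_r(\theta-s\beta)-2S_r(\theta)}{s^2}\ge0.$$

By translation invariance on the torus, the left side has average $r/2$.

Where $E_r<E_{r+1}$, second-order perturbation theory shows that its limit as $s\to0$ is at least $2\sum_{i\le r<j}|F_{ij}|^2/(E_j-E_i)$. Fatou's lemma then gives

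$$\mathbb E\Big[\mathbf 1_{E_r<E_{r+1}}\sum_{i\le r<j}\frac{|F_{ij}|^2}{E_j-E_i}\Big]\le\frac r4.$$

Every pair in (S9) straddles a gap $E_r<E_{r+1}$ with $r<N$. Summing over $r$ proves the claim.

*Convergence in a box.* Let $K^\Lambda_T$ be the analogue of $K_T$ for $H_{\theta,\Lambda}$. By the heat kernel bound it involves at most $N=C|\Lambda|/h^2$ levels. Its matrix elements between equal energies do not depend on $T$. The others are bounded by $|F_{ij}|\min(1,2/(T|E_i-E_j|))$, whose square is at most $2|F_{ij}|^2/(T|E_i-E_j|)$. Using (S9) to bound the Hilbert–Schmidt norm, we obtain for $T'\ge T$

$$\|K_T^\Lambda-K^\Lambda_{T'}\|_{\rm av}\le\frac{C|\Lambda|}{h^2\sqrt T}. \tag{S10}$$

*Removing the box.* Let $l=L_k$ with $k\ge2$, and let $\Lambda\supset\Lambda_l(m)$. By the Proposition and Fubini's theorem, the phases that are not $k$-good have measure at most $e^{-Y_k}$. We use (S4) on good phases and the bound $1/|\mathrm{Im}\,z|$ on the others. For $|z|\le3\varepsilon$ this gives

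$$\big\|\chi_m(H_{\theta,\Lambda}-z)^{-1}-\chi_m(H_{\theta,\Lambda_l(m)}-z)^{-1}\zeta_m\big\|_{\rm av}\le\frac{Cl\,e^{-Y_k/2}}{|\mathrm{Im}\,z|}.$$

The function $g_s(E)=g(E)e^{isE}$ has an almost analytic extension $\tilde g_s$ supported in $|z|\le3\varepsilon$, with $\int|\bar\partial\tilde g_s|\,|\mathrm{Im}\,z|^{-1}d^2z\le C(1+s^2)$. The Helffer–Sjöstrand formula yields

$$\big\|\chi_mg_s(H_{\theta,\Lambda})-\chi_mg_s(H_{\theta,\Lambda_l(m)})\zeta_m\big\|_{\rm av}\le Cl(1+s^2)e^{-Y_k/2}.$$

Apply this to the first factor of $\chi_0\,g_s(H_{\theta,\Lambda})Fg_{-s}(H_{\theta,\Lambda})$. Then insert $\sum_{|m|\le l}\chi_m$ and apply it to the last factor. The resulting expression is the same for $\Lambda=\mathbb R^2$ and $\Lambda=\Lambda_{2l}$. Hence, for $T\ge1$,

$$\|\chi_0(K_{T,\theta}-K_T^{\Lambda_{2l}})\|_{\rm av}\le CL_k^3T^2e^{-Y_k/2}. \tag{S11}$$

For $|m|>2L_k$, the right side also bounds $\|\chi_0K_{T,\theta}\chi_m\|_{\rm av}$.

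Now let $T\ge T_0:=L_2^{24}$ and $T\le T'\le2T$. Choose $k$ with $L_k\le T^{1/24}<L_{k+1}$, and apply (S2) to $K_T-K_{T'}$. Use (S10) and (S11) for the cells $|m|\le2L_k$. Use (S11) at level $j\ge k$ for the cells $2L_j<|m|\le2L_{j+1}$. Since $h^{-2}\le L_k$, the sum is at most

$$CL_k^5T^{-1/2}+CT^2\sum_{j\ge k}L_{j+1}^2L_j^3e^{-Y_j/2}\le CT^{-1/4}.$$

These errors are summable over successive doublings of $T$. Bounded functions are dense and $\|K_T\|\le1$, so $K_T$ has a strong limit $K$, with

$$\|(K-K_T)f\|\le CT^{-1/4}\|f\|_\infty\qquad(T\ge T_0). \tag{S12}$$

Finally, $\|[e^{isH},\bar F_T]\|\le2|s|/T$. This shows that $K$ commutes with $H$ and that $\|[g(H),\bar F_T]\|\to0$. As $g(H)P=P$, we conclude that $\bar F_TP\to Q:=KP$ strongly.

*Distribution of diffraction orders.* For $\xi\in\mathbb R^2$ and $u\in\mathrm{Ran}\,P$, consider

$$e^{i(1-r)\xi\cdot q(t)/t}\,e^{ir\xi\cdot q/t}\,e^{ir\xi\cdot K}u,\qquad0\le r\le1.$$

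By (2), its $r$-derivative has norm

$$\big\|\big(e^{ir\xi\cdot q/t}\,\xi\cdot K-\xi\cdot\bar F_t\,e^{ir\xi\cdot q/t}\big)e^{ir\xi\cdot K}u\big\|.$$

This is uniformly bounded. It tends to zero as $t\to\infty$, because $e^{ir\xi\cdot q/t}\to1$ strongly and $\bar F_t\to K$ on $\mathrm{Ran}\,P$. Integrating over $r$ gives

$$e^{i\xi\cdot q(t)/t}P\to e^{i\xi\cdot K}P\quad\text{strongly}. \tag{S13}$$

The group law in $\xi$ passes to the limit, so the components of $Q$ commute. Equation (S13) also gives convergence of the characteristic functions to that of $\mu_h$. The limit has range in $\mathrm{Ran}\,P$, so the cross terms between $P\psi_0$ and $(1-P)\psi_0$ vanish. This proves part (i).

### Group velocity distribution

*Confinement to deep wells.* Let $P'$ project onto $H\le2\varepsilon$, and put $U=V+\varepsilon$. For $u\in\mathrm{Ran}\,P'$, integration by parts gives

$$h^2\|D(U^{j/2}u)\|^2+\langle u,U^jVu\rangle=\mathrm{Re}\langle U^{j/2}u,U^{j/2}Hu\rangle+h^2\|(DU^{j/2})u\|^2.$$

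By (S1) and $h\le\varepsilon$, we have $h^2|DU^{j/2}|^2\le C_j\varepsilon U^j$. Since $Hu\in\mathrm{Ran}\,P'$, the right side is at most $C_j\varepsilon\|U^{j/2}P'\|^2\|u\|^2$. Induction on $j$ gives

$$\|U^{j/2}P'\|\le C_j\varepsilon^{j/2},\qquad\|U^{j/2}hDP'\|\le C_j\varepsilon^{(j+1)/2}. \tag{S14}$$

In particular $\|P'f\|\le C\varepsilon^2\|U^{-2}f\|$. Integrating $U^{-4}$ over four dimensions, we find for $\lambda\ge1$

$$\|P'f\|\le C\varepsilon\|f\|_\infty,\qquad\|P'\mathbf 1_{V>\lambda\varepsilon}f\|\le C\varepsilon\lambda^{-1}\|f\|_\infty. \tag{S15}$$

*An almost conserved force.* Let $W$ be a fixed smooth periodic function equal to $-B^T\theta/2$ for $|\theta|\le1$. Then $|F-W|\le CV^{3/2}$. Because $A^TB=0$, the derivative $DW$ vanishes for $|\theta|\le1$, so $[H,W]$ is a first-order operator supported where $V\ge c$. By (S14),

$$\|(F-W)P'\|\le C\varepsilon^{3/2},\qquad\|[H,W]P'\|=O(h^\infty).$$

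The second bound implies $\|P[e^{isH},W]\|\le|s|\,O(h^\infty)$. The time $T_0$ is only a fixed power of $1/h$. Therefore

$$PK_{T_0}f=P\bar F_{T_0}g(H)f=PWg(H)f+O\big(\varepsilon^{3/2}\|P'f\|\big).$$

Also $PWg(H)-PW=P[W,g(H)]=O(h^\infty)$. Combining these facts with (S12) and (S15) gives

$$\|P(K-W)f\|\le C\varepsilon^{5/2}\|f\|_\infty. \tag{S16}$$

We apply (S16) to the functions $e^{ir\xi\cdot W/\sqrt\varepsilon}$ in Duhamel's formula. Since $K$ commutes with $P$ and $\|P\psi_0\|\le C\varepsilon$,

$$\int e^{i\xi\cdot v/\sqrt\varepsilon}d\mu_h(v)=\langle P\psi_0,e^{i\xi\cdot W/\sqrt\varepsilon}\rangle+O(|\xi|\varepsilon^3). \tag{S17}$$

*Low-energy part of the condensate.* Let $\varphi$ be smooth and supported in $(-1,2)$. For $\lambda\ge2$, take a smooth compactly supported $\omega$ with $0\le\omega\le1$ and $\omega=1$ on $[0,\lambda]$. The function $G_s=e^{-isV/\varepsilon}\omega(V/\varepsilon)$ is supported on a set of measure at most $C_\omega\varepsilon^2$. By (S1),

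$$\|(H-V)G_s\|=h^2\|D^2G_s\|\le C_\omega h^2(1+s^2).$$

Duhamel's formula gives $\|e^{-isH/\varepsilon}G_0-G_s\|\le C_\omega h^2\varepsilon^{-1}(1+|s|^3)$. Since $h\ll\varepsilon$, Fourier integration yields $\varphi(H/\varepsilon)G_0=\varphi(V/\varepsilon)+o(\varepsilon)$. By (S15), replacing $G_0$ with $\psi_0$ costs at most $C_\varphi\varepsilon/\lambda$. As $\lambda$ is arbitrary,

$$\|\varphi(H/\varepsilon)\psi_0-\varphi(V/\varepsilon)\|=o(\varepsilon).$$

Choose $\varphi_-\le\mathbf 1_{[0,1)}\le\varphi_+$ on $[0,\infty)$, with values in $[0,1]$ and differing only within $\eta$ of one. Then

$$\|(P-\varphi_-(H/\varepsilon))\psi_0\|\le\|(\varphi_+-\varphi_-)(H/\varepsilon)\psi_0\|\le(C\sqrt\eta+o(1))\varepsilon.$$

The same bound holds with $V$ in place of $H$. Letting $\eta\to0$ gives

$$\|P\psi_0-\mathbf 1_{V<\varepsilon}\|=o(\varepsilon). \tag{S18}$$

*Limit law.* Split the scalar product in (S17) at $V=\lambda\varepsilon$. By (S15), the outer part is at most

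$$\|P\psi_0\|\,\|P\mathbf 1_{V>\lambda\varepsilon}e^{i\xi\cdot W/\sqrt\varepsilon}\|\le C\varepsilon^2/\lambda.$$

In the inner part, (S18) lets us replace $P\psi_0$ by $\mathbf 1_{V<\varepsilon}$ with error $o(\varepsilon^2)$. Substitute $\theta=2\sqrt\varepsilon\,y$, then let $h\to0$ and $\lambda\to\infty$. This gives

$$\varepsilon^{-2}\int e^{i\xi\cdot v/\sqrt\varepsilon}d\mu_h(v)\ \to\ \frac1{\pi^4}\int_{|y|<1}e^{-i\xi\cdot B^Ty}d^4y=\frac1{\pi^3}\int_{|u|<1}(1-|u|^2)e^{i\xi\cdot u}d^2u.$$

Lévy's continuity theorem proves part (ii).

*Root-mean-square momentum.* The limiting measure has mass $1/2\pi^2$ and second moment $1/6\pi^2$. Second moments are lower semicontinuous under weak convergence, so parts (i) and (ii) give

$$\liminf_{t\to\infty}\frac{\langle n^2\rangle_t}{t^2}\ge\int|v|^2d\mu_h\ge\big(1-o(1)\big)\frac{\varepsilon^3}{6\pi^2}.$$

For the upper bound, $\dot n=-\nabla V$, $|\nabla V|\le1$ and $n\psi_0=0$ give $\langle n^2\rangle_t\le t^2$. This proves part (iii). ∎
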